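\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\def\CB{{\mathcal B}}
\def\CF{{\mathcal F}}
\def\CI{{\mathcal I}}
\def\CO{{\mathcal O}}
\def\CR{{\mathcal R}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\newcommand{\Subsection}[1]{\subsection{#1} ${}^{}$}

\title[The resolvent at the maximum of the potential]{A short proof of the structure of the resolvent at the maximum of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandrova, Bony and Ramond have shown that, at a barrier-top energy, the resolvent of a short range semi-classical Schr\"odinger operator is microlocally a Fourier integral operator associated with the product of the unstable and stable manifolds of the fixed point. Their argument rests on the solution of the microlocal Cauchy problem at a hyperbolic fixed point and on a resolvent estimate at the critical energy. We give a short proof of the same theorem which uses neither. A single WKB construction, valid for all positive times, yields both a polynomial bound for the resolvent and its kernel.
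\end{abstract}

\maketitle

\section{Introduction}

Our object is the semi-classical Schr\"odinger operator
\begin{equation}
P=P_0+V,\qquad P_0=-\tfrac12h^2\Delta,\qquad 0<h\ll1,
\end{equation}
on $L^2(\R^n)$, $n>1$. The potential is smooth, real and of short range: for some $\nu>1$,
\begin{equation}\label{short}
|\partial^\alpha V(x)|\le C_\alpha\<x\>^{-\nu-|\alpha|},\qquad \alpha\in\N^n .
\end{equation}
We write $p(x,\xi)=\frac12|\xi|^2+V(x)$, $\Phi_t=\exp(tH_p)$ and $L^2_s=\<x\>^{-s}L^2(\R^n)$. For $E>0$, the resolvent $(P-z)^{-1}$ has boundary values $\CR(E\pm i0)\in\CB(L^2_1,L^2_{-1})$, which are adjoint to each other. The spectral function $e_E$ is the kernel of
\begin{equation}\label{stone}
\frac1{2i\pi}\big(\CR(E+i0)-\CR(E-i0)\big).
\end{equation}
We are concerned with the description of these objects as semi-classical Fourier integral operators ($h$-FIOs, see Appendix \ref{app}) when $E$ lies at distance $\CO(h)$ from the top of a potential barrier.

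At non-trapping energies, G\'erard and Martinez \cite{GM} have shown that the spectral function is an $h$-FIO associated with the classical flow, and Alexandrova \cite{Al} has obtained results of this kind for the resolvent and the scattering amplitude. At a barrier top the flow has a hyperbolic fixed point, through which singularities pass from the stable manifold $\Lambda_-$ to the unstable manifold $\Lambda_+$. In dimension one this can be analyzed with a normal form, see Ramond \cite{Ra}. In higher dimension, Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ07} have solved the corresponding microlocal Cauchy problem. They prove uniqueness by energy estimates in special symbol classes, and they construct the solution by means of the expandible functions of Helffer and Sj\"ostrand \cite{HS}.

Alexandrova, Bony and Ramond \cite{ABR} have deduced that $\CR(E+i0)$ is an $h$-FIO associated with $\Lambda_+\times\Lambda_-$, and have computed its order. They combine the uniqueness and representation theorems of \cite{BFRZ07}, the resolvent estimate of \cite{ABRamp}, and the calculus of clean compositions with excess. We know of no other proof of this theorem.

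In this paper we prove it directly, with none of these ingredients. We apply the resolvent to a plane wave cut off near the maximum, using the formula $\CR(E+i0)=\frac ih\int_0^\infty e^{-it(P-E)/h}dt$ as a guide. The argument rests on three observations.
\begin{enumerate}[i)]
\item Since $-V$ is convex near the maximum, a plane wave develops no caustic there. Its phase $\varphi(t,x,\eta)$ is defined for all $t\ge0$ by a two-point boundary value problem, which the maximum principle controls uniformly in $t$.
\item Only the first term of $\partial_t\varphi$ as $t\to+\infty$ is needed. This quantity is a conserved energy, so it can be computed at the middle of the trajectory, where the motion is almost linear. The estimates on its derivatives then follow by interpolation.
\item The construction remains valid when the plane wave is microlocalized at the fixed point itself. By duality, it therefore proves the a priori bound on the resolvent which is needed to justify it.
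\end{enumerate}
Apart from textbook material, we use only the classical estimates for \emph{non-trapping} potentials recalled in Theorem \ref{nontrap}. We do not recover the complete expansion of the symbol given in \cite{BFRZ07}, which is not part of the theorem.

Several ideas are borrowed. Writing the solution as an integral over time of WKB states comes from \cite{HS} and \cite{BFRZ07}, and so does the role of the scalar product $\<g_+,g_-\>$ below. The use of a boundary value problem near a saddle is due to Shilnikov \cite{Sh}. Hamiltonian statements close to Proposition \ref{phase}, in finite regularity, can be found in Bolotin and Negrini \cite{BN} and the references there. Long time WKB estimates near a hyperbolic set are central in Nonnenmacher and Zworski \cite{NZ}. Resolvent bounds are derived from propagation of singularities, by contradiction, in Burq \cite{Bu} and in \cite{BFRZ17}, and the comparison with a non-trapping potential goes back to Robert and Tamura \cite{RT87}. The bound that we obtain along the way is weaker than those of Nakamura \cite{Na} and of \cite{ABRamp}.

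\section{Assumptions and main results}

Besides \eqref{short}, we make the two assumptions of \cite{ABR}.
\begin{itemize}
\item[{\it (A1)}] The origin is a non-degenerate global maximum of $V$, with $V(0)=E_0>0$. In suitable orthonormal coordinates,
\[
V(x)=E_0-\tfrac12|Lx|^2+\CO(|x|^3),\qquad L=\diag(\lambda_1,\dots,\lambda_n),\qquad 0<\lambda_1\le\dots\le\lambda_n .
\]
\item[{\it (A2)}] The only point of $p^{-1}(E_0)$ whose trajectory tends to infinity in neither direction of time is $(0,0)$.
\end{itemize}
The unstable and stable manifolds of $(0,0)$ are the Lagrangian manifolds
\[
\Lambda_\pm=\{\rho\in T^*\R^n;\ \Phi_t(\rho)\to(0,0)\text{ as }t\to\mp\infty\}.
\]
For $\rho\in\Lambda_\pm$, let $x(t,\rho)$ be the position of $\Phi_t(\rho)$ and put
\[
g_\pm(\rho)=\lim_{t\to\mp\infty}e^{\mp\lambda_1t}x(t,\rho).
\]
The existence of this limit is checked in \eqref{half}. The set
\[
\widetilde{\Lambda_+\times\Lambda_-}=\big\{(\rho_+,\rho_-)\in\Lambda_+\times\Lambda_-;\ \<g_+(\rho_+),g_-(\rho_-)\>\ne0\big\}
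\]
is invariant under the flow in each factor. Exchanging the factors gives $\widetilde{\Lambda_-\times\Lambda_+}$.

The result we prove is the main theorem of \cite{ABR}.

\begin{Th}\label{main}\sl
Suppose that (A1) and (A2) hold, fix $C_0>0$, and let $E=E_0+hE_1$ with $|E_1|<C_0$. Microlocally near each $(\rho_+,\rho_-)\in\widetilde{\Lambda_+\times\Lambda_-}$,
\[
\CR(E+i0)\in\CI_h^{1-\frac{\sum_j\lambda_j}{2\lambda_1}}\big(\R^n\times\R^n,(\Lambda_+\times\Lambda_-)'\big),
\]
and microlocally near each $(\rho_-,\rho_+)\in\widetilde{\Lambda_-\times\Lambda_+}$,
\[
\CR(E-i0)\in\CI_h^{1-\frac{\sum_j\lambda_j}{2\lambda_1}}\big(\R^n\times\R^n,(\Lambda_-\times\Lambda_+)'\big).
\]
\end{Th}

As in \cite{ABR}, it has the following consequence.

\begin{Co}\label{spectral}\sl
Under the same assumptions, $e_E$ is the kernel of an $h$-FIO of the same order, associated with $\Lambda_\pm\times\Lambda_\mp$, microlocally near each point of $\widetilde{\Lambda_\pm\times\Lambda_\mp}$.
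\end{Co}

All our estimates are uniform in $|E_1|<C_0$, and we set
\[
\sigma=\tfrac12(\lambda_1+\dots+\lambda_n).
\]
Section \ref{Sphase} contains the classical mechanics near the fixed point. In Section \ref{Sres} we build the approximate solution, compare it with the resolvent, and prove Theorem \ref{main} and Corollary \ref{spectral}. The standard facts that we use are stated in Appendix \ref{app}.

\section{The phase function}\label{Sphase}

\Subsection{A boundary value problem}

Let $\varepsilon>0$ be small. Cutting off the cubic remainder in (A1), we find $r_0>0$ and $W\in C^\infty(\R^n)$ such that
\[
W=E_0-V\ \text{ for }|x|\le r_0,\qquad W=\tfrac12|Lx|^2\ \text{ for }|x|\ge2r_0,\qquad \|W''-L^2\|_{L^\infty}\le\varepsilon .
\]
In the ball $|x|\le r_0$, the trajectories of $H_p$ are the curves $(q,\dot q)$ with $\ddot q=\nabla W(q)$. We take $\varepsilon\le\lambda_1^2/2$, so that every solution of this equation satisfies
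\begin{equation}\label{convex}
\frac{d^2}{ds^2}|q|^2=2|\dot q|^2+2q\cdot\nabla W(q)\ge\lambda_1^2|q|^2 .
\end{equation}

\begin{Lem}\label{bvp}\sl
If $\varepsilon$ is small enough then, for all $t\ge0$ and $x,\eta\in\R^n$, the problem
\[
\ddot q=\nabla W(q)\ \text{ on }[0,t],\qquad \dot q(0)=\eta,\qquad q(t)=x,
\]
has a unique solution $q(s)=q(s;t,x,\eta)$. It is smooth in all its arguments, and $\partial^\alpha_{x,\eta}(q,\dot q)=\CO(1)$ for $|\alpha|\ge1$. For any $\widetilde q\in C^2([0,t];\R^n)$,
\begin{equation}\label{stab}
\|q-\widetilde q\|_{C^1}\le C\big(\|\ddot{\widetilde q}-\nabla W(\widetilde q)\|_{C^0}+|\dot{\widetilde q}(0)-\eta|+|\widetilde q(t)-x|\big).
\end{equation}
The constants do not depend on $s,t,x,\eta$.
\end{Lem}

\begin{proof}
By the maximum principle, the components of any $u\in C^2([0,t];\R^n)$ satisfy
\[
|u_j(s)|\le\lambda_j^{-2}\|\ddot u_j-\lambda_j^2u_j\|_{C^0}+\lambda_j^{-1}|\dot u_j(0)|e^{-\lambda_js}+|u_j(t)| .
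\]
This also bounds $\ddot u$, and hence $\dot u$. Therefore, with $C$ independent of $t$,
\begin{equation}\label{lin}
\|u\|_{C^1}\le C\big(\|\ddot u-Mu\|_{C^0}+|\dot u(0)|+|u(t)|\big)
\end{equation}
for $M=L^2$. If $\varepsilon$ is small, the same holds for any matrix $M(s)$ with $\|M-L^2\|_{C^0}\le\varepsilon$.

In particular, the linear problem with $M=L^2$ is uniquely solvable, with bounds uniform in $t$. As $\nabla W(x)-L^2x$ is $\varepsilon$-Lipschitz, the contraction principle gives a unique $q$. Estimate \eqref{stab} is \eqref{lin} for $u=q-\widetilde q$ and $M=\int_0^1W''(\widetilde q+\tau u)\,d\tau$.

With $M=W''(q)$, \eqref{lin} shows that the map $q(0)\mapsto q(t)$, at fixed initial velocity, has an injective differential. So $q$ is smooth, by the implicit function theorem. Finally, $u=\partial^\alpha_{x,\eta}q$ has bounded boundary data, and $\ddot u-W''(q)u$ is a polynomial with bounded coefficients in the derivatives of $q$ of orders $1,\dots,|\alpha|-1$. Thus \eqref{lin} bounds $u$ by induction on $|\alpha|$.
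\end{proof}

We define the phase as the action
\[
\varphi(t,x,\eta)=q(0)\cdot\eta+\int_0^t\Big(\frac12|\dot q|^2+W(q)\Big)ds .
\]
The first variation formula and the conservation of energy give
\begin{equation}\label{dphi}
\partial_x\varphi=\dot q(t),\qquad\partial_\eta\varphi=q(0),\qquad\partial_t\varphi=W(q(s))-\tfrac12|\dot q(s)|^2\quad\text{for any }s\in[0,t].
\end{equation}
In particular, $\varphi$ solves the eikonal equation
\begin{equation}\label{eik}
\partial_t\varphi+\tfrac12|\partial_x\varphi|^2-W(x)=0,\qquad\varphi(0,x,\eta)=x\cdot\eta .
\end{equation}
Let $(x,\eta)$ stay in a bounded set. By Lemma \ref{bvp} (with $\widetilde q=0$ in \eqref{stab}), $\partial_x\varphi$ and its derivatives in $(x,\eta)$ are bounded uniformly in $t$. Differentiating \eqref{eik} repeatedly, we see that all the derivatives of $\partial_t\varphi$ and $\partial_x\varphi$ in $(t,x,\eta)$ are bounded.

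\Subsection{Behavior for large times}

The local unstable and stable manifolds are tangent at $(0,0)$ to $\{\xi=\pm Lx\}$. Hence, for $r_1<r_0$ small and $(x,\eta)$ in
\[
\Omega=\{|x|\le r_1,\ |\eta|\le r_1\},
\]
the first contains a unique point $\kappa_+(x)$ with position $x$, and the second a unique point $\kappa_-(\eta)$ with momentum $\eta$. Let $q_+(s)$, $s\le0$, and $q_-(s)$, $s\ge0$, be the positions along their half-trajectories. These stay in $|x|<r_0$ and satisfy $\dot q_\pm=\pm Lq_\pm+\CO(|q_\pm|^2)$.

For $r_1$ small, this equation first gives $q_-(s)=\CO(e^{-3\lambda_1s/4})$. Then $Q=e^{\lambda_1s}q_-$ satisfies $\dot Q=-(L-\lambda_1)Q+\CO(e^{-\lambda_1s/2})$, so $Q$ converges exponentially to a vector of $\ker(L-\lambda_1)$. The same applies to $q_+$. Thus, for some $\delta\in\,]0,\lambda_1/4[$ and uniformly on $\Omega$,
\begin{equation}\label{half}
(q_\pm,\dot q_\pm)(s)=e^{-\lambda_1|s|}\big((g_\pm,\pm\lambda_1g_\pm)+\CO(e^{-2\delta|s|})\big),\qquad Lg_\pm=\lambda_1g_\pm,
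\end{equation}
where $g_+=g_+(\kappa_+(x))$ and $g_-=g_-(\kappa_-(\eta))$.

We shall use the interpolation inequality, valid on a compact convex set with non-empty interior,
\begin{equation}\label{interp}
\|u\|_{C^k}\le C_{k,l}\|u\|_{C^0}^{1-k/l}\|u\|_{C^l}^{k/l},\qquad 0\le k<l .
\end{equation}

\begin{Prop}\label{phase}\sl
The following holds uniformly on $[0,+\infty[\,\times\Omega$.
\begin{enumerate}[i)]
\item The function $F=e^{\lambda_1t}\partial_t\varphi$ is bounded with all its derivatives, and
\begin{equation}\label{energy}
F=2\lambda_1^2\<g_+,g_-\>+\CO(e^{-\delta t}).
\end{equation}
\item There is $\varphi_\infty\in C^\infty(\Omega)$ such that $\varphi-\varphi_\infty$ and all its derivatives are $\CO(e^{-\lambda_1t})$. Moreover
\begin{equation}\label{limit}
(x,\partial_x\varphi_\infty)=\kappa_+(x),\qquad(\partial_\eta\varphi_\infty,\eta)=\kappa_-(\eta).
\end{equation}
\item For every $\alpha$, we have $\partial^\alpha_{x,\eta}q(s)=\CO(\mu^{1/2})$, where $\mu=e^{-\lambda_1s}+e^{-\lambda_1(t-s)}$.
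\end{enumerate}
\end{Prop}

\begin{proof}
We compare $q$ with $\widetilde q(s)=q_-(s)+q_+(s-t)$. Since $\nabla W(0)=0$,
\[
\nabla W(a+b)-\nabla W(a)-\nabla W(b)=\CO(|a||b|).
\]
So \eqref{half} gives $\ddot{\widetilde q}-\nabla W(\widetilde q)=\CO(e^{-\lambda_1s}e^{-\lambda_1(t-s)})=\CO(e^{-\lambda_1t})$. The boundary errors $\dot q_+(-t)$ and $q_-(t)$ have the same size. By \eqref{stab},
\begin{equation}\label{glue}
(q,\dot q)(s)=(q_-,\dot q_-)(s)+(q_+,\dot q_+)(s-t)+\CO(e^{-\lambda_1t}).
\end{equation}
At the midpoint, this reads
\[
q(t/2)=e^{-\lambda_1t/2}\big(g_++g_-+\CO(e^{-\delta t})\big),\qquad
\dot q(t/2)=\lambda_1e^{-\lambda_1t/2}\big(g_+-g_-+\CO(e^{-\delta t})\big).
\]
We insert these values in the last formula of \eqref{dphi}. As $W(q)=\frac12|Lq|^2+\CO(|q|^3)$ and $Lg_\pm=\lambda_1g_\pm$, we get
\[
F=\tfrac12\lambda_1^2\big(|g_++g_-|^2-|g_+-g_-|^2\big)+\CO(e^{-\delta t}),
\]
which is \eqref{energy}.

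The difference $F(t+1,\cdot)-F(t,\cdot)$ is therefore $\CO(e^{-\delta t})$. Its derivatives of any order are $\CO(e^{\lambda_1t})$, since those of $\partial_t\varphi$ are bounded. By \eqref{interp} on $[t,t+1]\times\Omega$, with $l$ large, they are in fact $\CO(e^{-\delta t/2})$. Summing these differences proves i).

Integrating $\partial_t\varphi=e^{-\lambda_1t}F$ gives the first part of ii), and \eqref{limit} follows from \eqref{dphi} and from \eqref{glue} at $s=t$ and $s=0$. Finally, $q(s)=\CO(\mu)$ by \eqref{glue}, and its derivatives in $(x,\eta)$ are bounded. So iii) follows from \eqref{interp}.
\end{proof}

\section{The resolvent as a semi-classical Fourier integral operator}\label{Sres}

\Subsection{Escaping trajectories}

We say that a point of $p^{-1}(E_0)$ \emph{escapes} if its trajectory tends to infinity as $t\to+\infty$. On $p^{-1}(E_0)$ we have $\frac{d^2}{dt^2}|x|^2=2(|\xi|^2-x\cdot\nabla V)\ge E_0$ for $|x|$ large. So a half-trajectory is either bounded or tends to infinity, the escaping points form an open subset of $p^{-1}(E_0)$, and the escape is locally uniform. By (A2), a bounded half-trajectory converges to $(0,0)$, since its limit set is trapped, and $\Lambda_+\cap\Lambda_-=\{(0,0)\}$.

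\begin{Lem}\label{noreturn}\sl
Let $K=\{(x,\xi);\ 3r\le|x|\le4r,\ x\cdot\xi\ge0\}$. If $r>0$ is small enough, the forward trajectory of any point of $K\cap p^{-1}(E_0)$ stays in $\{|x|\ge3r\}$, and therefore escapes.
\end{Lem}

\begin{proof}
By \eqref{convex}, $|x|$ increases along such a trajectory until it takes the value $r_0$, at some point $\rho$. Suppose that, for a sequence $r\to0$, one of these trajectories later enters $\{|x|<3r\}$. On $p^{-1}(E_0)$, the condition $|x|\le4r$ implies $\xi=\CO(r)$. Thus the initial points tend to $(0,0)$, and the time needed to reach $\rho$ tends to infinity. A limit point $\rho_*$ of the points $\rho$ then has a bounded backward trajectory, so it escapes by (A2). Consequently, the forward trajectories starting near $\rho_*$ in $p^{-1}(E_0)$ avoid a fixed neighborhood of $(0,0)$. This is a contradiction.
\end{proof}

In the sequel, $f$, $\eta$ and $E_1$ may depend on $h$ in an arbitrary way, and $h$ may run through a sequence tending to $0$. An estimate proved for all such families is uniform, as one sees by making the worst choice for each $h$.

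\begin{Lem}\label{outgoing}\sl
Assume that $f$ is tempered in $L^2_1$, that $w=\CR(E-i0)f$ is tempered in $L^2_{-1}$, and that $f=\CO(h^\infty)$ in $L^2_1$ outside a fixed ball. If $\rho\in p^{-1}(E_0)$ escapes and its forward trajectory avoids $\WF(f)$, then $\rho\notin\WF(w)$.
\end{Lem}

\begin{proof}
Let $\widetilde V=(1-\theta(x/R))V$, where $\theta\in C_0^\infty(\R^n)$ equals $1$ near $0$. For $R$ large, $|\widetilde V|+|x\cdot\nabla\widetilde V|$ is so small that $x\cdot\xi$ increases at a rate at least $E_0$ along the trajectories of energy $E_0$ of $P_0+\widetilde V$. This energy is thus non-trapping. Let $\widetilde\CR$ be the resolvent of $P_0+\widetilde V$, and let $\widetilde\chi\in C_0^\infty(\R^n)$ equal $1$ on $\supp(V-\widetilde V)$ and on the ball of the statement. Then
\begin{equation}\label{ext}
(1-\widetilde\chi)w=\widetilde\CR(E-i0)\big((1-\widetilde\chi)f-[P,\widetilde\chi]w\big),
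\end{equation}
as one checks at non-real energies before passing to the limit. Here $(1-\widetilde\chi)f=\CO(h^\infty)$ in $L^2_1$, while $[P,\widetilde\chi]w$ is compactly supported, and tempered by elliptic regularity. Along the trajectory of $\rho$ we have $|\xi|^2\to2E_0$ and $\cos(x,\xi)\to1$. Theorem \ref{nontrap} therefore gives $\Phi_t(\rho)\notin\WF(w)$ for $t$ large, and we conclude by propagation of singularities.
\end{proof}

\Subsection{An approximate solution}

Let $r<r_1/4$ be as in Lemma \ref{noreturn}, and let $\chi_0\in C_0^\infty(B(0,r))$ be real. For $|\eta|\le r_1$, we want to apply the resolvent to
\[
u_\eta(x)=\chi_0(x)e^{ix\cdot\eta/h}.
\]
Put $c=\frac12\Delta_x\varphi-\sigma$ and $b_{-1}=0$, and define $b_k(t,x,\eta)$ for $k\ge0$ by the transport equations
\begin{equation}\label{transport}
(\partial_t+\partial_x\varphi\cdot\partial_x+c)b_k=\tfrac i2\Delta_xb_{k-1},\qquad b_0|_{t=0}=\chi_0,\qquad b_k|_{t=0}=0\ \ (k\ge1).
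\end{equation}

\begin{Lem}\label{amp}\sl
The function $b_k$ is supported where $q(0;t,x,\eta)\in\supp\chi_0$. It is $\CO(\<t\>^k)$, with all its derivatives, on $D=\{t\ge0,\ |x|\le4r,\ |\eta|\le r_1\}$.
\end{Lem}

\begin{proof}
By \eqref{dphi}, the characteristic through $(t,x,\eta)$ is $s\mapsto(s,q(s),\eta)$. Hence
\[
b_0=J(0)\chi_0(q(0)),\qquad b_k=\frac i2\int_0^tJ(s)\,(\Delta_xb_{k-1})(s,q(s),\eta)\,ds\quad(k\ge1),
\]
where $J(s)=\exp\big(-\int_s^tc(s',q(s'),\eta)\,ds'\big)$. This gives the support property. It remains to consider the points of $D$ where $|q(0)|<r$. For those, \eqref{convex} shows that the whole characteristic lies in $D$.

By \eqref{limit}, $\partial_x\varphi_\infty=Lx+\CO(|x|^2)$ does not depend on $\eta$. Thus $c=c_\infty(x)+\CO(e^{-\lambda_1t})$ with all derivatives, where $c_\infty(0)=0$. By Proposition \ref{phase} iii), the function $c(s,q(s),\eta)$ and its derivatives in $(x,\eta)$ are $\CO(\mu^{1/2})$. Since $\int_0^t\mu^{1/2}ds=\CO(1)$, the factor $J(s)$ and its derivatives in $(x,\eta)$ are bounded. The estimates for $\partial^\alpha_{x,\eta}b_k$ follow by induction on $k$, and \eqref{transport} then gives those for the derivatives in $t$.
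\end{proof}

Given $N\ge1$, we set for $|x|\le4r$
\begin{equation}\label{v}
v_\eta(x)=\frac ih\int_0^\infty e^{i\varphi/h}e^{(iE_1-\sigma)t}\sum_{k<N}h^kb_k\,dt .
\end{equation}
By Lemma \ref{amp} the integral converges, and $v_\eta=\CO(h^{-1})$. By \eqref{eik} and \eqref{transport}, the operator $-ih\partial_t+P-E$ maps the integrand to $-\frac12h^{N+1}e^{i\varphi/h}e^{(iE_1-\sigma)t}\Delta_xb_{N-1}$. Integrating in $t$, we obtain
\begin{equation}\label{quasi}
(P-E)v_\eta=u_\eta+\CO(h^N),\qquad\text{uniformly for }|x|\le4r,\ |\eta|\le r_1 .
\end{equation}

\begin{Prop}\label{compare}\sl
There is $C_1>0$ such that
\begin{equation}\label{poly}
\|\CR(E\pm i0)\|_{\CB(L^2_1,L^2_{-1})}=\CO(h^{-C_1}),
\end{equation}
and such that, for every $N$ and uniformly in $|\eta|\le r_1$,
\begin{equation}\label{approx}
\|\CR(E+i0)u_\eta-v_\eta\|_{L^2(B(0,2r))}=\CO(h^{N-C_1}).
\end{equation}
\end{Prop}

\begin{proof}
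Let $f$ and $w=\CR(E-i0)f$ be as in Lemma \ref{outgoing}, the ball being $B(0,2r)$. By ellipticity and Lemmas \ref{noreturn} and \ref{outgoing}, $\WF(w)$ does not meet $K$.

Let $\chi\in C_0^\infty(B(0,4r))$ equal $1$ on $B(0,3r)$. The function $[P,\chi]v_\eta$ is an integral over $t$ of states $e^{i\varphi/h}\widetilde b$, where $\widetilde b=\CO(e^{-\sigma t/2})$ with all its derivatives in $x$. On the support of $\widetilde b$ we have $|q(0)|<r$ and $3r\le|q(t)|\le4r$, so that $x\cdot\partial_x\varphi=q(t)\cdot\dot q(t)\ge0$ by \eqref{convex}. Hence $(x,\partial_x\varphi)$ stays in a fixed compact subset of $K$, and \eqref{nonstat} gives $\<[P,\chi]v_\eta,w\>=\CO(h^\infty)$. Now $\<(P-E)\chi v_\eta,w\>=\<\chi v_\eta,f\>$, so \eqref{quasi} yields, uniformly in $\eta$,
\begin{equation}\label{dual}
\<u_\eta,w\>=\<\chi v_\eta,f\>+\CO(h^N)\|w\|_{L^2_{-1}}+\CO(h^\infty).
\end{equation}

The two signs in \eqref{poly} are equivalent by duality. If \eqref{poly} fails for every $C_1$, there is a sequence $h\to0$ along which $\|w\|_{L^2_{-1}}=1$ and $\|f\|_{L^2_1}=\CO(h^\infty)$. Since $N$ is arbitrary, \eqref{dual} gives $\<u_\eta,w\>=\CO(h^\infty)$ for $|\eta|\le r_1$. For $\chi_0=1$ near $0$, this means that $(0,0)\notin\WF(w)$. Every forward trajectory in $p^{-1}(E_0)$ escapes or converges to $(0,0)$. So $\WF(w)\cap p^{-1}(E_0)=\emptyset$, by Lemma \ref{outgoing} and propagation of singularities. By ellipticity, $w=\CO(h^\infty)$ in $H^2_{\rm loc}$. Then \eqref{ext} and Theorem \ref{nontrap} i) give $\|w\|_{L^2_{-1}}=\CO(h^\infty)$, a contradiction.

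Thanks to \eqref{poly}, we may now apply \eqref{dual} to any $f\in L^2(B(0,2r))$ of norm $1$. As $\<u_\eta,w\>=\<\CR(E+i0)u_\eta,f\>$, this proves \eqref{approx}.
\end{proof}

\Subsection{Proof of Theorem \ref{main}}

The second statement is the adjoint of the first. Fix $(\rho_+,\rho_-)\in\widetilde{\Lambda_+\times\Lambda_-}$.

\smallskip
\noindent{\it Reduction to a neighborhood of the fixed point.}
Let $U(t)=e^{-it(P-E)/h}$, and let $\alpha_\pm\in C_0^\infty(T^*\R^n)$ be supported close to $\rho_\pm$. For $T_\pm\ge0$ we have
\[
\CR(E+i0)=\frac ih\int_0^{T_++T_-}U(t)\,dt+U(T_+)\CR(E+i0)U(T_-),
\]
where both sides are placed between $\Op(\alpha_+)$ and $\Op(\alpha_-)$. Indeed, this identity is immediate when $E$ has a positive imaginary part. The points $\rho_\pm$ differ from $(0,0)$, and $\Lambda_+\cap\Lambda_-=\{(0,0)\}$, so $\rho_+$ is not on the trajectory of $\rho_-$. By Egorov's theorem, the integral contributes $\CO(h^\infty)$ if the supports of $\alpha_\pm$ are small enough. By Egorov's theorem and \eqref{poly}, the last term only involves $\CR(E+i0)$ microlocally near $(\Phi_{-T_+}(\rho_+),\Phi_{T_-}(\rho_-))$. Composition with $U(T_\pm)$ preserves the class of the theorem, because $\Lambda_\pm$ are invariant (see Section \ref{appFIO}). It is thus enough to treat this new pair of points.

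Choosing first $T_+$ large, then $r$, and then $T_-$ large, we may assume that
\[
\rho_+=\kappa_+(x_+),\quad |x_+|=\tfrac32r,\qquad\qquad \rho_-=\kappa_-(\eta_-)=(y_-,\eta_-),\quad|\eta_-|<r_1,
\]
where $r$ is as in the previous subsection, and that the forward trajectory of $\rho_-$ lies in $\{|x|<r\}$.

\smallskip
\noindent{\it Choice of the cut-off.}
Since $\<g_+(\rho_+),g_-(\rho_-)\>\ne0$, Proposition \ref{phase} i) provides $T>0$ and a neighborhood $\omega\subset\{r<|x|<2r,\ |\eta|<r_1\}$ of $(x_+,\eta_-)$ such that
\begin{equation}\label{lower}
|F|\ge1/C\quad\text{on }[T,+\infty[\,\times\omega .
\end{equation}
The trajectories starting close to $\rho_-$ stay in $\{|x|<r\}$ up to time $T$. We shrink $\omega$, and take $\chi_0$ equal to $1$ near $y_-$ with small support. Then, by Lemma \ref{amp}, all the $b_k$ vanish on $[0,T]\times\omega$.

\smallskip
\noindent{\it Integration in time.}
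With $\psi=\varphi-\varphi_\infty$, formula \eqref{v} reads on $\omega$
\[
v_\eta=\frac ih\,e^{i\varphi_\infty/h}\sum_{k<N}h^kI_k,\qquad I_k(x,\eta;h)=\int_T^\infty e^{i\psi/h}e^{(iE_1-\sigma)t}b_k\,dt .
\]
We claim that, for every $\alpha$,
\begin{equation}\label{symbol}
\partial^\alpha_{x,\eta}I_k=\CO\big(h^{\sigma/\lambda_1}|\ln h|^k\big)\quad\text{on }\omega .
\end{equation}
Put $z=e^{-\lambda_1t}/h$. By Proposition \ref{phase}, all the derivatives of $\psi/h$ are $\CO(z)$, and $\partial_t\psi/h=zF$. Hence $\partial^\alpha_{x,\eta}I_k=\int_T^\infty e^{i\psi/h}B\,dt$, where $B$ is flat at $t=T$ and
\[
\partial_t^jB=\CO\big(\<z\>^{|\alpha|}\<t\>^ke^{-\sigma t}\big)\quad\text{for all }j .
\]
The function $\ell=(1+izF)^{-1}$ satisfies $\ell(1+\partial_t)e^{i\psi/h}=e^{i\psi/h}$, and $\partial_t^j\ell=\CO(\<z\>^{-1})$ by \eqref{lower}. We integrate by parts $M$ times with this operator, and substitute $t=\lambda_1^{-1}|\ln h|+\tau$:
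\[
|\partial^\alpha_{x,\eta}I_k|\le C\int_T^\infty\<z\>^{|\alpha|-M}\<t\>^ke^{-\sigma t}dt
\le Ch^{\sigma/\lambda_1}|\ln h|^k\int_\R\<e^{-\lambda_1\tau}\>^{|\alpha|-M}\<\tau\>^ke^{-\sigma\tau}d\tau .
\]
The last integral is finite for $M>|\alpha|+\sigma/\lambda_1$, which proves \eqref{symbol}.

\smallskip
\noindent{\it Conclusion.}
Let $\chi_1(\eta)$ and $\chi_2(x)$ be cut-offs equal to $1$ near $\eta_-$ and $x_+$, with $\supp\chi_2\times\supp\chi_1\subset\omega$. By \eqref{symbol} and Borel's lemma, there is a compactly supported symbol $a\in S^0(1)$ such that
\[
a\sim i(2\pi)^{-n}\chi_2(x)\chi_1(\eta)\sum_{k\ge0}h^{k-\sigma/\lambda_1}I_k .
\]
For $f\in L^2$, we have $\chi_0\chi_1(hD)f=(2\pi h)^{-n}\int u_\eta\,\chi_1(\eta)\CF_hf(\eta)\,d\eta$. Since $N$ is arbitrary in \eqref{approx}, the operator $\chi_2\CR(E+i0)\chi_0\chi_1(hD)$ has, modulo $\CO(h^\infty)$ in $\CB(L^2)$, the kernel
\begin{equation}\label{kernel}
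h^{-(1-\sigma/\lambda_1)-n}\int_{\R^n}e^{i(\varphi_\infty(x,\eta)-y\cdot\eta)/h}a(x,\eta;h)\,d\eta .
\end{equation}
By \eqref{poly}, this operator equals $\CR(E+i0)$ microlocally near $(\rho_+,\rho_-)$, and this remains true if we insert in \eqref{kernel} a cut-off in $y$ equal to $1$ near $y_-$. The phase is non-degenerate, its critical set being the graph $y=\partial_\eta\varphi_\infty$. By \eqref{limit}, it parametrizes the subset $\{(\kappa_+(x),\kappa_-(\eta))\}$ of $\Lambda_+\times\Lambda_-$. Thus \eqref{kernel} has the form \eqref{FIO} with $d=n$ and $m=1-\sigma/\lambda_1$, and the theorem is proved. \qed

\Subsection{Proof of Corollary \ref{spectral}}

Let $(\rho_+,\rho_-)\in\widetilde{\Lambda_+\times\Lambda_-}$. By (A2), the points of $p^{-1}(E_0)$ close to $\rho_+$ escape, and their forward trajectories avoid a fixed neighborhood of $\rho_-$. We apply ellipticity and Lemma \ref{outgoing} to $f=\Op(\alpha_-)f_0$, with $\|f_0\|_{L^2}=1$, as \eqref{poly} allows. This shows that $\CR(E-i0)$ vanishes microlocally near $(\rho_+,\rho_-)$. The result at this point follows from \eqref{stone} and Theorem \ref{main}, and the result at $(\rho_-,\rho_+)$ follows by taking adjoints. \qed

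\appendix
\section{Elements of semi-classical analysis}\label{app}

\Subsection{Wavefront sets}

We refer to \cite{Ro,Zw} for this subsection. We denote by $\Op$ the semi-classical Weyl quantization, by $S^0(1)$ the symbols which are bounded with all their derivatives uniformly in $h$, and we set $\CF_hf(\eta)=\int e^{-iy\cdot\eta/h}f(y)\,dy$. A family is \emph{tempered} in a normed space if its norm is $\CO(h^{-C})$ for some $C$.

Let $w$ be tempered in $L^2_{-1}$. A point $(x_0,\xi_0)\in T^*\R^n$ is outside the closed set $\WF(w)$ if $\CF_h(\chi w)=\CO(h^\infty)$ uniformly near $\xi_0$, for some $\chi\in C_0^\infty$ with $\chi(x_0)\ne0$. Equivalently, $\Op(\beta)w=\CO(h^\infty)$ for all $\beta\in C_0^\infty$ supported close to $(x_0,\xi_0)$. We use the following facts.

\smallskip
\noindent{\it Ellipticity and propagation of singularities.} If $(P-E)w=f$ with $f$ tempered in $L^2$, then $\WF(w)\setminus\WF(f)\subset p^{-1}(E_0)$. A segment of trajectory which avoids $\WF(f)$ is either contained in $\WF(w)$ or disjoint from it. If $f=\CO(h^\infty)$ in $L^2$ and $\WF(w)\cap p^{-1}(E_0)=\emptyset$, then $w=\CO(h^\infty)$ in $H^2_{\rm loc}$.

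\smallskip
\noindent{\it Non-stationary phase.} Let $K'$ be a compact set disjoint from $\WF(w)$. Suppose that $\phi$ (real) and $b$ range over bounded subsets of $C^\infty$, with $(x,\nabla\phi(x))\in K'$ on $\supp b$. Then, uniformly,
\begin{equation}\label{nonstat}
\<e^{i\phi/h}b,w\>=\CO(h^\infty).
\end{equation}
Indeed, $(1-\Op(\beta))(e^{i\phi/h}b)=\CO(h^\infty)$ in $L^2_1$ whenever $\beta\in C_0^\infty$ equals $1$ near $K'$.

\smallskip
\noindent{\it Egorov's theorem.} If $\alpha\in C_0^\infty$ and $\beta\in S^0(1)$ vanishes near $\Phi_t(\supp\alpha)$, then $\Op(\beta)U(t)\Op(\alpha)=\CO(h^\infty)$ in $\CB(L^2_{-1},L^2_1)$, locally uniformly in $t\in\R$.

\Subsection{Semi-classical Fourier integral operators}\label{appFIO}

We follow the conventions of \cite{ABR}. Two operators are equal microlocally near $(\rho,\widetilde\rho)$ if their difference $A$ satisfies $\Op(\alpha)A\Op(\widetilde\alpha)=\CO(h^\infty)$ in $\CB(L^2)$, for some $\alpha,\widetilde\alpha\in C_0^\infty$ equal to $1$ near $\rho$ and $\widetilde\rho$ respectively. An operator belongs to $\CI_h^m(\R^n\times\R^n,\Lambda')$ microlocally near $(\rho,\widetilde\rho)$ if it is equal there to an operator with kernel
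\begin{equation}\label{FIO}
h^{-m-\frac n2-\frac d2}\int_{\R^d}e^{i\Psi(x,y,\theta)/h}a(x,y,\theta;h)\,d\theta .
\end{equation}
Here $a\in S^0(1)$ has compact support, and $\Psi$ is a non-degenerate phase parametrizing a part of $\Lambda$. This means that, wherever $\partial_\theta\Psi=0$, the differentials $d\partial_{\theta_j}\Psi$ are independent and $(x,\partial_x\Psi,y,-\partial_y\Psi)\in\Lambda$. In \cite{ABR} it is also required that $d\Psi\ne0$. This is automatic near the points we consider: a point of $\Lambda_\pm\setminus\{(0,0)\}$ with $\xi=0$ would lie in $\Lambda_+\cap\Lambda_-$, by time reversal.

For fixed $t$ and $\alpha\in C_0^\infty$, the operators $U(t)\Op(\alpha)$ and $\Op(\alpha)U(t)$ are $h$-FIOs of order $0$ associated with the graph of $\Phi_t$. Composing an $h$-FIO with them preserves its order and composes its canonical relation with this graph, see \cite{GS,Ro}. Such a composition is always transversal, and one simply adds the phases in \eqref{FIO}.

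\Subsection{Non-trapping estimates}

The first estimate below is due to Robert and Tamura \cite{RT87}. The second is a special case of their Lemma 2.3 in \cite{RT89}. See also Wang \cite{Wa}, and Royer \cite[Theorem 4.1]{Roy} for a more general version which is uniform in the energy.

\begin{Th}\label{nontrap}\sl
Let $\widetilde V$ satisfy \eqref{short}, and suppose that every trajectory of $\frac12|\xi|^2+\widetilde V(x)$ with energy $E_0>0$ tends to infinity as $t\to\pm\infty$. Then the resolvent $\widetilde\CR$ of $P_0+\widetilde V$ has the following properties, uniformly for $E$ close to $E_0$.
\begin{enumerate}[i)]
\item $\widetilde\CR(E\pm i0)=\CO(h^{-1})$ in $\CB(L^2_1,L^2_{-1})$.
\item For each $\chi\in C_0^\infty(\R^n)$ there is $R>0$ such that $\Op(\beta)\widetilde\CR(E\pm i0)\chi=\CO(h^\infty)$ in $\CB(L^2)$, for all $\beta\in C_0^\infty(T^*\R^n)$ supported in $\{|x|>R,\ E_0<|\xi|^2<3E_0,\ \mp\cos(x,\xi)>1/2\}$.
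\end{enumerate}
\end{Th}

\end{document}
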